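\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fd}{f_{\mathrm{diag}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Number of Compact Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Bieberbach's theorems, each dimension $n$ contains only finitely many compact flat manifolds.
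The largest families that we know from the literature have $2^{n^2/2+o(n^2)}$ members.
We show that there are at least $2^{0.7n^2}$ compact flat $n$-manifolds for large $n$, even among the orientable ones with first Betti number zero.
For manifolds of diagonal type we also prove the upper bound $2^{0.843n^2}$, and we find the exact exponent when the holonomy group has rank below $n\log_2(4/3)$.
Over $\F_3$, the same method gives at least $3^{0.67n^2}$ pairwise non-homeomorphic rigid hyperelliptic manifolds of complex dimension $n$.
The exact growth rate of the total number remains open.
All estimates come from counting the subspaces of a finite vector space that avoid a product of stabilizer sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A compact flat manifold is a quotient $X=\R^n/\Gamma$, where $\Gamma$ is a torsion-free crystallographic group.
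The translations in $\Gamma$ form a lattice $\Lambda$, and the holonomy group $\Gamma/\Lambda$ is finite.
Bieberbach proved that every isomorphism of crystallographic groups is conjugation by an affine map, and that each dimension contains finitely many isomorphism classes; see \cite{Cha86,Szc12}.
Hence the number $f(n)$ of compact flat $n$-manifolds is finite, and it is the same whether we count up to affine equivalence, homeomorphism, or isomorphism of fundamental groups.
Its values for $n\le6$ are
\[
1,\quad 2,\quad 10,\quad 74,\quad 1060,\quad 38746,
\]
see \cite{CS01}.

It is natural to ask how fast $f(n)$ grows.
If torsion is allowed, Schwarzenberger showed that the number of crystallographic groups grows at least like $2^{n^2}$, and he conjectured that this is the true rate \cite{Sch80}.
Buser gave a doubly exponential upper bound \cite{Bus85}.
The large families of torsion-free groups in the literature belong to the following class.

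\begin{definition}\label{def:diagonal}
A crystallographic group is of \emph{diagonal type} if its translation lattice has a basis in which all linear parts are diagonal.
Its holonomy group is then $(\Z/2\Z)^k$ for some $k$.
We write $\fd(n,k)$ for the number of compact flat $n$-manifolds of diagonal type with this holonomy group, and put $\fd(n):=\sum_k\fd(n,k)$.
\end{definition}

Extending examples of Lee and Szczarba \cite{LS74}, Miatello, Podest\'a and Rossetti constructed $2^{(n-1)(n-2)/2}$ pairwise non-homeomorphic manifolds of diagonal type \cite{MPR08}.
The real Bott manifolds, classified by Choi, Masuda and Oum \cite{CMO17}, form another family of size $2^{n^2/2+o(n^2)}$.
In both cases torsion-freeness comes from a triangular matrix, which explains the constant $\frac12$.
These manifolds have positive first Betti number.
Among those with first Betti number zero, Miatello and Rossetti found exponentially many Hantzsche--Wendt manifolds \cite{MR99}.

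We show that the constant for diagonal type lies strictly between $\frac12$ and Schwarzenberger's constant $1$.
For $p\in\{2,3\}$, put $\lambda=\lambda_p:=\log_p(p^2-p+1)$ and
\[
\kappa_p:=\frac12+\frac{(\lambda-1)^2}{4\lambda^2-4\lambda-2},
\qquad
\kappa_p':=\lambda(2-\lambda)+\frac{2(\lambda-1)^3}{2\lambda-1}.
\]
Numerically,
\[
\kappa_2=0.7002\ldots,\qquad
\kappa_2'=0.8423\ldots,\qquad
\kappa_3=0.6717\ldots,\qquad
\kappa_3'=0.7660\ldots.
\]
All implied constants below are absolute.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, the following statements hold.
\begin{enumerate}[\upshape(a)]
\item We have
\[
f(n)\ge\fd(n)\ge 2^{\kappa_2n^2-O(n\log n)}.
\]
The bound remains valid if we count only orientable manifolds with first Betti number zero.
\item We have $\fd(n)\le 2^{\kappa_2'n^2+O(n\log n)}$.
\item If $\lceil2\log_2n\rceil+4\le k\le n\log_2(4/3)-2$, then
\[
\fd(n,k)=2^{k(2n-k)+O(n\log n)}.
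\]
\end{enumerate}
\end{theorem}

The constant $\log_2(4/3)$ in part~(c) cannot be increased, by Corollary~\ref{cor:upper}.

There is a parallel statement in complex geometry.
A \emph{hyperelliptic manifold} is a quotient of a complex torus by a non-trivial finite group that acts freely and contains no translations.
It is \emph{rigid} if $H^1(X,\Theta_X)=0$.
Rigid examples first occur in complex dimension four, where Demleitner and Gleissner classified them \cite{DG23}; see also \cite{BG22}.

\begin{theorem}\label{thm:rigid}
Let $E=\C/\Z[e^{2\pi i/3}]$.
For all sufficiently large $n$, there are at least $3^{\kappa_3n^2-O(n\log n)}$ pairwise non-homeomorphic rigid hyperelliptic quotients of $E^n$ with trivial canonical bundle.
\end{theorem}

These results fall short of determining the growth of $f(n)$.
The constants in Theorem~\ref{thm:main}(a) and~(b) differ, and the upper bound applies only to diagonal type.
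The enumeration is asymptotically complete only for the ranks in part~(c).

Section~\ref{sec:dictionary} translates the problem into linear algebra over $\F_p$.
Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:constructions} constructs the large families.
Section~\ref{sec:proof} combines them to prove both theorems.
Section~\ref{sec:further} gives two consequences and describes what is left open.

\section{From geometry to linear algebra}\label{sec:dictionary}

We treat the real and the complex case together.
First we encode free diagonal actions by subspaces of $\F_p^{2n}$.
Then we bound the number of subspaces that can give the same fundamental group.

\subsection{Diagonal actions and stabilizer sets}

Fix $p\in\{2,3\}$ and put $\zeta:=e^{2\pi i/p}$.
Let $K:=\R$ if $p=2$ and $K:=\C$ if $p=3$, and set
\[
\mathcal O:=\Z[\zeta],\qquad T:=K/\mathcal O.
\]
Thus $T$ is a circle or the elliptic curve $E$.
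The point $(1-\zeta)^{-1}\in T$ has order $p$ and is fixed by $\zeta$.
Consequently, $W:=\F_p^2$ acts faithfully and isometrically on $T$ by
\[
(x,y)\cdot z:=\zeta^xz+\frac{y}{1-\zeta}.
\]
For $p=3$, this is the action used in \cite[Proposition~6.3]{Ruh26}.
If $x\ne0$, multiplication by $1-\zeta^x$ is surjective on $T$, so $(x,y)$ has a fixed point.
The elements with a fixed point therefore form the \emph{stabilizer set}
\[
\Sigma:=W\setminus\{(0,y)\mid y\ne0\}.
\]
It is the union of the $p$ non-vertical lines of $W$.
With $\rho:=2-\lambda$, we have
\begin{equation}\label{eq:density}
|\Sigma|=p^\lambda,\qquad \frac{|\Sigma|}{|W|}=p^{-\rho},\qquad 1-\rho=\lambda-1.
\end{equation}

A subspace $U\le W^n$ acts diagonally on $T^n$.
Let $\Gamma_U$ be the crystallographic group of all lifts of its elements to $K^n$.
We write $(\chi_i,\tau_i)\colon U\to W$ for the projection to the $i$-th factor.

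\begin{definition}
The subspace $U$ is \emph{free} if $U\cap\Sigma^n=\{0\}$.
It is \emph{separated} if
\begin{enumerate}
\item[(S1)] the forms $\chi_1,\ldots,\chi_n$ have no common zero in $U\setminus\{0\}$, and
\item[(S2)] any two of the forms $\chi_1,\ldots,\chi_n$ are linearly independent.
\end{enumerate}
A linear map $\theta\colon V\to W^n$ is \emph{free} if $\theta(v)\notin\Sigma^n$ for every $v\ne0$.
\end{definition}

Thus $U$ is free if and only if it acts freely on $T^n$.
In that case $X_U:=T^n/U$ is a compact flat manifold with fundamental group $\Gamma_U$.
A map is free if and only if it is injective with free image.
Condition~(S1) says that $U$ contains no non-trivial translation.
It implies that $\Gamma_U$ has translation lattice $\mathcal O^n$ and holonomy group $U$.

The next lemma is the usual normal form for diagonal type.

\begin{lemma}\label{lem:normal-form}
Let $p=2$.
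Up to isomorphism, the crystallographic groups of diagonal type with holonomy group $(\Z/2\Z)^k$ are exactly the groups $\Gamma_U$, where $U$ has dimension $k$ and satisfies \textup{(S1)}.
\end{lemma}

\begin{proof}
Every such $\Gamma_U$ is of diagonal type.
Conversely, let $\Gamma$ be of diagonal type and identify its lattice with $\Z^n$.
The group $\Gamma/\Z^n$ acts on each factor of $(\R/\Z)^n$ by maps $z\mapsto\pm z+c$.
Its image on a given factor has exponent at most two, so it contains no translations other than those by $0$ and $\frac12$.
If the image contains a reflection, move the origin of this factor to a fixed point of that reflection.
The image then lies in $W$.
\end{proof}

\subsection{Separated subspaces and fundamental groups}

From now on, let $n\ge2$.

\begin{lemma}\label{lem:properties}
Let $U$ be free and separated, and suppose that $\chi_1+\cdots+\chi_n=0$.
Then $X_U$ is orientable and has first Betti number zero.
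If $p=3$, it is a rigid hyperelliptic manifold with trivial canonical bundle.
\end{lemma}

\begin{proof}
The group $U$ acts on $dz_i$ through $\zeta^{\chi_i}$.
Hence $dz_1\wedge\cdots\wedge dz_n$ is invariant.
By (S2), every $\chi_i$ is non-zero, so there is no non-zero invariant constant $1$-form.
This proves the assertions about orientability, the canonical bundle and the Betti number.

For $p=3$, the space $H^1(E^n,\Theta_{E^n})$ has the basis $d\bar z_i\otimes\partial/\partial z_j$, on which $U$ acts through $\zeta^{-\chi_i-\chi_j}$.
By (S2), we have $\chi_i+\chi_j\ne0$ for all $i,j$, including $i=j$.
Hence
\[
H^1(X_U,\Theta_{X_U})=H^1(E^n,\Theta_{E^n})^U=0.
\]
This is the criterion of \cite[Proposition~3.1]{BG22}.
\end{proof}

\begin{lemma}\label{lem:isomorphisms}
Let $U,U'\le W^n$ be separated.
If $\Gamma_U\cong\Gamma_{U'}$, then $U'=gU$ for some $g\in\GL(W)^n\rtimes\mathfrak S_n$.
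In particular, each isomorphism class of groups arises from at most $p^{O(n\log n)}$ separated subspaces.
\end{lemma}

\begin{proof}
By Bieberbach's theorem, there is a real affine map $\varphi$ of $K^n$ with $\varphi\Gamma_U\varphi^{-1}=\Gamma_{U'}$.
By (S1), its linear part preserves $\mathcal O^n$.
Thus $\varphi$ descends to $T^n$ and conjugates $U$ to $U'$.

By (S2), the $n$ coordinate axes of $K^n$ are irreducible real representations of $U$ with distinct kernels.
They are therefore the only irreducible subrepresentations, and the same holds for $U'$.
Hence the linear part of $\varphi$ permutes the axes, say by $\pi\in\mathfrak S_n$.
So $\varphi$ is a product of affine isomorphisms $\varphi_i$ from the $i$-th factor of $T^n$ to the $\pi(i)$-th factor.

Since $W$ acts faithfully on $T$, conjugation by $\varphi_i$ is an isomorphism from the $i$-th projection of $U$ onto the $\pi(i)$-th projection of $U'$.
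Extend it to an element $g_i\in\GL(W)$.
Then $g=(g_1,\ldots,g_n;\pi)$ maps $U$ onto $U'$.
\end{proof}

\section{Obstructions and upper bounds}\label{sec:upper}

Let $V=\F_p^k$.
Since $(x,0)\in\Sigma$ for all $x$, the forms $\tau_1,\ldots,\tau_n$ of a free map $V\to W^n$ have no non-zero common zero.
Hence free maps exist only for $k\le n$.

A typical component $\theta_i\colon V\to W$ sends a proportion $p^{-\rho}$ of a large set into $\Sigma$.
For $k>\rho n$, a free map must therefore have atypical components.
We show that it has linearly many, and that their probabilities can be multiplied.

\subsection{Biased forms}

Put $\eta:=1/(8n)$.
A linear form $\ell\in V^*$ is called \emph{biased} on a non-empty set $Z\subseteq V$ if
\[
\Bigl|\frac1{|Z|}\sum_{v\in Z}\zeta^{\ell(v)}\Bigr|\ge\eta.
\]

\begin{lemma}\label{lem:bias}
Let $Z\subseteq V$ be non-empty.
\begin{enumerate}[\upshape(a)]
\item A uniformly chosen $\ell\in V^*$ is biased on $Z$ with probability at most $64n^2/|Z|$.
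\item Let $\psi\colon V\to W$ be linear, and suppose that $\alpha\circ\psi$ is not biased on $Z$ for any non-zero $\alpha\in W^*$.
Then
\[
|Z\cap\psi^{-1}(\Sigma)|\ge\Bigl(1-\frac1{2n}\Bigr)p^{-\rho}|Z|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Parseval's identity, the mean of $\bigl||Z|^{-1}\sum_{v\in Z}\zeta^{\ell(v)}\bigr|^2$ over $\ell\in V^*$ equals $1/|Z|$.
Markov's inequality gives~(a).

For~(b), Fourier inversion on $W$ shows that $\psi$ takes any given value on a proportion at most $p^{-2}+\eta$ of $Z$.
The complement of $\Sigma$ has $p-1$ elements.
Hence the proportion of $Z$ mapped into $\Sigma$ is at least
\[
p^{-\rho}-(p-1)\eta\ge p^{-\rho}(1-4\eta),
\]
since $p-1\le4p^{-\rho}$ for $p=2,3$.
\end{proof}

\subsection{Counting free subspaces}

The next proof records a short list of atypical steps and then takes a union bound over all lists.
This way of counting goes back to Kleitman and Winston \cite{KW82}.

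\begin{proposition}\label{prop:probability}
Let $k\le n$, and suppose that $d:=k-\rho n\ge2$.
A uniformly chosen $\theta\in\Hom(V,W^n)$ is free with probability at most
\[
p^{-\frac{d^2}{2(\lambda-1)}+O(n\log n)}.
\]
\end{proposition}

\begin{proof}
Put $d_j:=d-(\lambda-1)(j-1)$, and let $m$ be the largest integer with $d_m\ge2$.
Since $d_{n+1}=k-n\le0$, we have $m\le n$.

\smallskip
\emph{Records.}
A \emph{record} of length $r\le m$ consists of distinct indices $i_1,\ldots,i_r\in\{1,\ldots,n\}$ and bases $(\alpha_j,\beta_j)$ of $W^*$ with $\ker\beta_j\subseteq\Sigma$.
For $\theta=(\theta_1,\ldots,\theta_n)$, define
\[
L_j:=\bigcap_{h<j}\ker(\beta_h\circ\theta_{i_h}),
\qquad
Z_j:=\{v\in L_j\mid\theta_i(v)\in\Sigma\text{ for all }i<i_j\},
\]
where $L_1=V$.
We say that $\theta$ \emph{fits} the record if, for every $j\le r$,
\begin{equation}\label{eq:fits}
|Z_j|\ge\tfrac12p^{d_j}
\qquad\text{and}\qquad
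\alpha_j\circ\theta_{i_j}\text{ is biased on }Z_j.
\end{equation}

\smallskip
\emph{Every free map fits a record of length $m$.}
Suppose that a free map $\theta$ fits a record of length $j-1<m$.
This determines $L_j$, and $|L_j|\ge p^{k-j+1}$.
For $1\le i\le n+1$, put
\[
Y_i:=\{v\in L_j\mid\theta_l(v)\in\Sigma\text{ for all }l<i\}.
\]
These sets contain $0$.
If $i=i_h$ with $h<j$, then $\theta_i(L_j)\subseteq\ker\beta_h\subseteq\Sigma$, so $Y_{i+1}=Y_i$.

Call one of the other $n-j+1$ indices $i\le n$ \emph{atypical} if $\alpha\circ\theta_i$ is biased on $Y_i$ for some non-zero $\alpha\in W^*$.
If there is no atypical index smaller than $i$, then Lemma~\ref{lem:bias}(b) gives
\begin{equation}\label{eq:survivors}
|Y_i|\ge\Bigl(1-\frac1{2n}\Bigr)^np^{k-j+1-\rho(n-j+1)}\ge\tfrac12p^{d_j}\ge2.
\end{equation}
Freeness means that $Y_{n+1}=\{0\}$, so an atypical index exists.

Let $i_j$ be the smallest one, and let $\alpha_j$ be a corresponding form.
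The set $\Sigma$ contains $p\ge2$ lines, so we can choose $\beta_j$ independent of $\alpha_j$ with $\ker\beta_j\subseteq\Sigma$.
Then $Z_j=Y_{i_j}$, and \eqref{eq:fits} follows from \eqref{eq:survivors}.
This extends the record by one entry.

\smallskip
\emph{The probability of fitting a given record.}
Fix a record of length $m$.
Condition on all forms $\beta_j\circ\theta_{i_j}$ and on all $\theta_i$ with $i\notin\{i_1,\ldots,i_m\}$.
The forms $\ell_j:=\alpha_j\circ\theta_{i_j}$ remain independent and uniformly distributed, while all subspaces $L_j$ are now fixed.
Moreover, $Z_j$ depends only on those $\ell_h$ with $i_h<i_j$.

Reveal the forms $\ell_j$ in increasing order of $i_j$.
When $\ell_j$ is revealed, the set $Z_j$ is already known.
By Lemma~\ref{lem:bias}(a), condition \eqref{eq:fits} then holds with conditional probability at most $128n^2p^{-d_j}$.

There are at most $(p^4n)^m$ records of length $m$.
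Hence $\theta$ is free with probability at most
\[
(128p^4n^3)^m\,p^{-(d_1+\cdots+d_m)}.
\]
Finally, $m=d/(\lambda-1)+O(1)$, so
\[
d_1+\cdots+d_m=md-(\lambda-1)\binom m2=\frac{d^2}{2(\lambda-1)}+O(n).
\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
The number of free $k$-dimensional subspaces of $W^n$ is at most
\[
p^{\,k(2n-k)-\frac{\max\{k-\rho n,\,0\}^2}{2(\lambda-1)}+O(n\log n)}.
\]
The total number of free subspaces is at most $p^{\kappa_p'n^2+O(n\log n)}$.
\end{corollary}

\begin{proof}
There are $p^{2nk}$ linear maps $V\to W^n$.
Each $k$-dimensional subspace is the image of $|\GL_k(\F_p)|\ge\frac14p^{k^2}$ of them.
This gives the first bound, directly if $k<\rho n+2$ and by Proposition~\ref{prop:probability} otherwise.

For $k\le\rho n$, we have $k(2n-k)\le\lambda(2-\lambda)n^2$.
For larger $k$, write $k=(\rho+(\lambda-1)x)n$ with $x\ge0$.
The coefficient of $n^2$ in the exponent becomes
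\[
\lambda(2-\lambda)+2(\lambda-1)^2x-\Bigl((\lambda-1)^2+\frac{\lambda-1}2\Bigr)x^2.
\]
Its maximum is attained at $x=2(\lambda-1)/(2\lambda-1)$ and equals $\kappa_p'$.
Summing over $k\le n$ proves the second bound.
\end{proof}

\section{Explicit constructions of free subspaces}\label{sec:constructions}

We combine three ways of obtaining freeness: a random choice, a triangular pattern, and a cyclic pattern.
The first two together produce the constant $\kappa_p$.
The third is used on only $O(\log n)$ factors and serves to make the subspaces separated.
Throughout this section, put
\[
b:=\lceil2\log_pn\rceil+4,
\qquad\text{so that}\qquad
\binom n2p^{2-b}\le\frac18.
\]

\subsection{Random and cyclic blocks}

The first assertion below is Varshamov's argument for linear codes \cite{Var57}.

\begin{lemma}\label{lem:random}
Let $k\ge b$, and choose $\theta\colon\F_p^k\to W^n$ uniformly.
Then $\theta$ fails to be free with probability at most $p^{k-\rho n}$.
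It fails to be injective with separated image with probability at most $p^{k-n}+\frac18$.
\end{lemma}

\begin{proof}
A fixed $v\ne0$ is mapped into $\Sigma^n$ with probability $p^{-\rho n}$, by \eqref{eq:density}.
It is annihilated by all $\chi_i$ with probability $p^{-n}$.
A fixed non-trivial combination of two of the $\chi_i$ is the zero form with probability $p^{-k}\le p^{-b}$.
The union bound gives both estimates.
\end{proof}

The next construction is due to Ruhland for $p=3$, up to the choice of forms; see the proof of \cite[Proposition~4.5]{Ruh26}.
Put $c:=b+p-1$, and let $z_1,\ldots,z_b$ be the coordinates on $\F_p^b$.
Choose pairwise non-proportional non-zero forms $\mu_1,\ldots,\mu_{p+1}$ in $z_1,z_2$.
Let $\mu_{p+2},\ldots,\mu_c$ be the remaining coordinates $z_3,\ldots,z_b$, and set $\mu_{c+1}:=\mu_1$.

\begin{lemma}\label{lem:cyclic}
For each non-zero $z\in\F_p^b$, there is an index $l\le c$ with $(\mu_l(z),\mu_{l+1}(z))\notin\Sigma$.
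\end{lemma}

\begin{proof}
The kernels of $\mu_1,\ldots,\mu_{p+1}$ cover $\F_p^b$, so some $\mu_l(z)$ is zero.
The forms span the dual space, so some $\mu_l(z)$ is non-zero.
Going once around the cycle, we find an index $l$ with $\mu_l(z)=0$ and $\mu_{l+1}(z)\ne0$.
\end{proof}

\subsection{The combined construction}

Block~(II) below is the triangular pattern behind the families in \cite{LS74,MPR08,CMO17}.

\begin{proposition}\label{prop:construction}
Let $s,t\ge0$ be integers with
\[
n=s+t+c+1,\qquad \rho s\ge2,\qquad p^{(\lambda-1)s}\ge4n.
\]
Put $a:=\lfloor\rho s\rfloor-2$ and $k:=a+t+b$.
Then there are at least
\[
\tfrac12\,p^{(2s-a)k+\binom t2}
\]
free separated subspaces of $W^n$ of dimension $k$ with $\chi_1+\cdots+\chi_n=0$.
\end{proposition}

\begin{proof}
Let $V=\F_p^a\oplus\F_p^t\oplus\F_p^b$, and write its elements as $v=(u,w,z)$.

\smallskip
\emph{The maps.}
We consider the linear maps $\theta\colon V\to W^n$ whose components $\theta_i=(\chi_i,\tau_i)$ have the following form.
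\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
\text{block}&\text{range}&\text{component}\\ \hline
\text{(I)}&1\le i\le s&\theta_i\text{ arbitrary}\\
\text{(II)}&1\le j\le t&\theta_{s+j}(v)=(0,w_j)+\psi_j(w_{j+1},\ldots,w_t,z)\\
\text{(III)}&1\le l\le c&\theta_{s+t+l}(v)=(\mu_l(z),\mu_{l+1}(z))\\
\text{(IV)}&i=n&\theta_n=(-\chi_1-\cdots-\chi_{n-1},\,0)
\end{array}
\]
Here the $\psi_j$ are arbitrary linear maps to $W$.
The number of such maps $\theta$ is
\begin{equation}\label{eq:maps}
p^{2sk+t(t-1)+2tb}.
\end{equation}
Choose one of them uniformly.

\smallskip
\emph{Freeness.}
Let $v=(u,w,z)\ne0$.
If $z\ne0$, some component in block~(III) maps $v$ outside $\Sigma$, by Lemma~\ref{lem:cyclic}.
If $z=0$ and $w\ne0$, let $j$ be maximal with $w_j\ne0$.
Then $\theta_{s+j}(v)=(0,w_j)\notin\Sigma$.

Fewer than $p^a$ vectors remain.
Each is mapped into $\Sigma^s$ by block~(I) with probability $p^{-\rho s}$.
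Hence $\theta$ fails to be free with probability at most $p^{a-\rho s}\le\frac14$.

\smallskip
\emph{Condition \textup{(S1)}.}
By block~(III), a common zero $v\ne0$ of the $\chi_i$ has $z=0$.
Suppose that $z=0$ and that $j$ is maximal with $w_j\ne0$.
Then $\chi_1(v),\ldots,\chi_{s+j-1}(v)$ are independent and uniformly distributed.
There are fewer than $p^{a+j}$ such vectors, so one of them is a common zero with probability at most $p^{a-s+1}$.
For the vectors with $w=0$ and $z=0$, the corresponding bound is $p^{a-s}$.
The total probability of failure is at most
\[
(t+1)p^{a-s+1}\le np^{-(\lambda-1)s-1}\le\tfrac18.
\]

\smallskip
\emph{Condition \textup{(S2)}.}
The restrictions of $\chi_1,\ldots,\chi_{s+t}$ to the summand $\F_p^b$ are independent and uniformly distributed.
Fix a non-trivial combination of two distinct forms $\chi_i,\chi_{i'}$.
If only forms from block~(III) occur with non-zero coefficient, the combination is non-zero.

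Otherwise, substitute $\chi_n=-\chi_1-\cdots-\chi_{n-1}$.
Since $s\ge2$, at least one of $\chi_1,\ldots,\chi_{s+t}$ then occurs with non-zero coefficient.
The combination is therefore zero with probability at most $p^{-b}$.
Hence (S2) fails with probability at most $\binom n2p^{2-b}\le\frac18$.

Altogether, at least half of the maps in \eqref{eq:maps} are injective with free and separated image.

\smallskip
\emph{Maps with the same image.}
Suppose that two injective maps $\theta,\theta'$ of the above form have the same image.
Then $\theta'=\theta\circ g$ for a unique $g\in\GL(V)$.
For $0\le j\le t$, put
\[
V_j:=\{(u,w,0)\mid w_{j+1}=\cdots=w_t=0\}.
\]
For both maps, $V_j$ is the common kernel of the components with indices $s+j+1,\ldots,s+t+c$.
Thus $g$ preserves each $V_j$.

Block~(III) is the same for both maps, so $g$ is the identity on $V/V_t$.
For $j\ge1$, both $\theta_{s+j}$ and $\theta'_{s+j}$ restrict to $(0,w_j)$ on $V_j$, so $g$ is the identity on $V_j/V_{j-1}$.
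The number of possibilities for $g$ is consequently at most
\[
p^{a^2}\cdot\prod_{j=1}^tp^{a+j-1}\cdot p^{b(a+t)}=p^{ak+\binom t2+tb}.
\]
Dividing half of \eqref{eq:maps} by this number gives at least $\frac12p^{(2s-a)k+\binom t2+tb}$ distinct subspaces.
\end{proof}

\section{From subspaces to the main theorems}\label{sec:proof}

It remains to balance the random and the triangular block.

\begin{proposition}\label{prop:lower}
For all sufficiently large $n$, there is an integer $k$ and a family of at least $p^{\kappa_pn^2-O(n\log n)}$ free separated subspaces $U\le W^n$ of dimension $k$ such that $\chi_1+\cdots+\chi_n=0$ on each $U$, and the groups $\Gamma_U$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
Fix $\sigma\in(0,1)$, and put $s:=\lfloor\sigma n\rfloor$ and $t:=n-s-c-1$.
For large $n$, the hypotheses of Proposition~\ref{prop:construction} hold.
We have
\[
2s-a=\lambda\sigma n+O(1),\qquad
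t=(1-\sigma)n+O(\log n),\qquad
k=(\rho\sigma+1-\sigma)n+O(\log n).
\]
The exponent in that proposition is therefore $q(\sigma)n^2+O(n\log n)$, where
\begin{align*}
q(\sigma)&=\lambda(2-\lambda)\sigma^2+\lambda\sigma(1-\sigma)+\tfrac12(1-\sigma)^2\\
&=\tfrac12+(\lambda-1)\sigma-\bigl(\lambda^2-\lambda-\tfrac12\bigr)\sigma^2.
\end{align*}
This function attains its maximum at
\[
\sigma=\frac{\lambda-1}{2\lambda^2-2\lambda-1},
\]
which is $0.684\ldots$ for $p=2$ and $0.445\ldots$ for $p=3$.
The maximum equals $\kappa_p$.
By Lemma~\ref{lem:isomorphisms}, keeping one subspace for each isomorphism class loses a factor of at most $p^{O(n\log n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=2$, so that $\rho=\log_2(4/3)$.
Part~(a) follows from Proposition~\ref{prop:lower} and Lemmas~\ref{lem:normal-form} and~\ref{lem:properties}.

By Lemma~\ref{lem:normal-form}, the number $\fd(n,k)$ is at most the number of free $k$-dimensional subspaces of $W^n$.
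Corollary~\ref{cor:upper} thus gives part~(b) and the upper bound in part~(c).

For the lower bound in~(c), let $b\le k\le\rho n-2$.
By Lemma~\ref{lem:random}, at least half of the $2^{2nk}$ linear maps $\F_2^k\to W^n$ are free with separated image.
Each image arises from at most $2^{k^2}$ maps.
Lemma~\ref{lem:isomorphisms} now yields
\[
\fd(n,k)\ge2^{k(2n-k)-O(n\log n)}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Proposition~\ref{prop:lower} with $p=3$.
The manifolds $X_U$ have pairwise non-isomorphic fundamental groups, and Lemma~\ref{lem:properties} gives the remaining properties.
\end{proof}

\section{Consequences and remaining questions}\label{sec:further}

\subsection{Isospectral families}

Two closed Riemannian manifolds are \emph{isospectral on forms} if their Hodge Laplacians on the full exterior bundle have the same spectrum.
Miatello, Podest\'a and Rossetti obtained more than $2^{(n-1)(n-2)/2}$ pairwise non-homeomorphic flat manifolds with this property \cite{MPR08}.
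Their trace argument applies to our larger family.

\begin{corollary}
For large $n$, there are $2^{\kappa_2n^2-O(n\log n)}$ pairwise non-homeomorphic orientable flat $n$-manifolds with first Betti number zero that are isospectral on forms.
\end{corollary}

\begin{proof}
Take the manifolds of Proposition~\ref{prop:lower} for $p=2$.
The $4\pi^2\nu$-eigenspace on forms of $(\R/\Z)^n$ is the tensor product of the corresponding eigenspace on functions with $\bigwedge(\R^n)^*$.
A non-zero $u\in U$ has a linear part $B$ with eigenvalue $-1$, so its trace on the exterior algebra is $\det(1+B)=0$.
Averaging the traces over $U$ gives the multiplicity
\[
2^{n-k}\,\bigl|\{x\in\Z^n\mid\|x\|^2=\nu\}\bigr|
\]
on $X_U$.
It is the same for all members of the family.
\end{proof}

\subsection{The proportion of torsion-free groups}

\begin{corollary}
For large $n$, the proportion of torsion-free groups among the isomorphism classes of $n$-dimensional crystallographic groups of diagonal type lies between $2^{-0.3n^2}$ and $2^{-0.157n^2}$.
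\end{corollary}

\begin{proof}
The space $\F_2^{2n}$ has $2^{n^2+O(n)}$ subspaces.
By Lemma~\ref{lem:random} with $k=n-3$, at least $2^{n^2-O(n)}$ of them are separated.
Lemmas~\ref{lem:normal-form} and~\ref{lem:isomorphisms} do not require freeness.
They show that there are $2^{n^2+O(n\log n)}$ crystallographic groups of diagonal type, in agreement with Schwarzenberger's lower bound.
The claim follows from Theorem~\ref{thm:main}(a) and~(b).
\end{proof}

\subsection{The remaining gap}

For $p=2$, the triangular block alone gives the constant $q(0)=\frac12$, and the random block alone gives $q(1)=0.657\ldots$.
Their combination exceeds both.
We expect $\kappa_2$ to be the true constant for diagonal type, but we have not proved this.
In the construction, each triangular component prescribes a linear form on a large subspace.
Proposition~\ref{prop:probability}, on the other hand, charges an atypical component only for the size of the set $Z_j$, which may be far smaller than the subspace it spans.
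Whether flat manifolds with other holonomy representations are numerous enough to raise the constant for $f(n)$ is also left open.

\begin{thebibliography}{CMO17}

\bibitem[BG22]{BG22}
I.~Bauer and C.~Gleissner,
\emph{Towards a classification of rigid product quotient varieties of Kodaira dimension $0$},
Boll. Unione Mat. Ital. \textbf{15} (2022), 17--41.

\bibitem[Bus85]{Bus85}
P.~Buser,
\emph{A geometric proof of Bieberbach's theorems on crystallographic groups},
Enseign. Math. (2) \textbf{31} (1985), 137--145.

\bibitem[Cha86]{Cha86}
L.~S.~Charlap,
\emph{Bieberbach groups and flat manifolds},
Universitext, Springer, New York, 1986.

\bibitem[CMO17]{CMO17}
S.~Choi, M.~Masuda and S.~Oum,
\emph{Classification of real Bott manifolds and acyclic digraphs},
Trans. Amer. Math. Soc. \textbf{369} (2017), 2987--3011.

\bibitem[CS01]{CS01}
C.~Cid and T.~Schulz,
\emph{Computation of five- and six-dimensional Bieberbach groups},
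Experiment. Math. \textbf{10} (2001), 109--115.

\bibitem[DG23]{DG23}
A.~Demleitner and C.~Gleissner,
\emph{The classification of rigid hyperelliptic fourfolds},
Ann. Mat. Pura Appl. (4) \textbf{202} (2023), 1425--1450.

\bibitem[KW82]{KW82}
D.~J.~Kleitman and K.~J.~Winston,
\emph{On the number of graphs without $4$-cycles},
Discrete Math. \textbf{41} (1982), 167--172.

\bibitem[LS74]{LS74}
R.~Lee and R.~H.~Szczarba,
\emph{On the integral Pontrjagin classes of a Riemannian flat manifold},
Geom. Dedicata \textbf{3} (1974), 1--9.

\bibitem[MPR08]{MPR08}
R.~J.~Miatello, R.~A.~Podest\'a and J.~P.~Rossetti,
\emph{$\Z_2^k$-manifolds are isospectral on forms},
Math. Z. \textbf{258} (2008), 301--317.

\bibitem[MR99]{MR99}
R.~J.~Miatello and J.~P.~Rossetti,
\emph{Isospectral Hantzsche--Wendt manifolds},
J. Reine Angew. Math. \textbf{515} (1999), 1--23.

\bibitem[Ruh26]{Ruh26}
N.~Ruhland,
\emph{On the Beauville dimension of finite abelian groups},
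preprint (2026), arXiv:2611.24773.

\bibitem[Sch80]{Sch80}
R.~L.~E.~Schwarzenberger,
\emph{$N$-dimensional crystallography},
Research Notes in Mathematics, vol.~41, Pitman, 1980.

\bibitem[Szc12]{Szc12}
A.~Szczepa\'nski,
\emph{Geometry of crystallographic groups},
World Scientific, 2012.

\bibitem[Var57]{Var57}
R.~R.~Varshamov,
\emph{Estimate of the number of signals in error correcting codes},
Dokl. Akad. Nauk SSSR \textbf{117} (1957), 739--741.

\end{thebibliography}

\end{document}
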